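\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb,float}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kms}{\,\mathrm{km\,s^{-1}\,Mpc^{-1}}}

\begin{document}

\title{\textbf{An optimal lensing bound on primordial black hole evaporation as a solution of the Hubble tension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines how much lensing of the cosmic microwave background must be lost when the Hubble constant is raised by converting primordial black holes, or any dark matter, into radiation after recombination. The mass loss history is a free monotone function, and we do not expand in the converted fraction. We use a flat universe with a cosmological constant, a fixed acoustic angle, linear sub-horizon perturbations and the Limber formula. We prove that a larger $H_0$ lowers the gravitational potential at every conformal time, so that no lensing multipole can increase. For $H_0$ up to $74\kms$ we then find the exact supremum, over all histories, of the convergence power integrated up to any multipole. It equals $\hat\mu^{14/5}$ times a $\Lambda$CDM integral, where $\hat\mu(H_0)$ is an explicit function, and the formula holds for every initial power spectrum. Raising $H_0$ from $67.27$ to $73.24\kms$ removes at least $10.5\%$ of the integrated power, whereas lensing reconstructions with errors of $2$--$3\%$ show no deficit. The mass loss law proposed earlier in connection with the NANOGrav signal gives $H_0<67.8\kms$.
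\end{abstract}

\section{Introduction}

The evidence for a nanohertz gravitational wave background reported by NANOGrav \cite{NG} has drawn attention to primordial black holes (PBHs), since the perturbations that form them also induce gravitational waves \cite{VV,DFR}. PBHs can turn rest mass into radiation through Hawking emission and through mergers. Both channels have been examined as a way of changing the expansion history \cite{RVV,NSS}.

This possibility bears on the Hubble tension. In the $\Lambda$CDM model the temperature and polarization of the cosmic microwave background (CMB) give $H_0=(67.27\pm0.60)\kms$ \cite{P18}. The distance ladder gives $(73.24\pm1.74)\kms$ \cite{R16} and, with later data, $(73.04\pm1.04)\kms$ \cite{R22}. Bousder et al. \cite{B23} proposed that PBH evaporation accounts for the difference. They tied the PBH mass $M$ to the NANOGrav frequency and introduced an effective rate proportional to $-d\ln M/dt$. They associated the value $73.24\kms$ with a mass ratio $M(t_0)/M_i\approx0.982$. That rate was not derived from the Friedmann equation, and the effect on structure growth was not considered.

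The conversion of dark matter into radiation has been tested for specific loss laws. These include exponential decay \cite{Aud,PSL}, several decaying species \cite{Anc}, and the three-parameter family of Bringmann et al. \cite{Bri}. The work closest to ours is that of McCarthy and Hill \cite{MH}. They showed numerically that this family cannot relieve the tension, and traced the failure to reduced CMB lensing and an enhanced integrated Sachs--Wolfe effect. Reduced lensing also limits the decay models studied more recently \cite{LK,Mon,BLK}. On the analytic side, Weiner \cite{Wei} obtained the leading-order effect of a decaying component on acoustic distances, and Avsajanishvili and Gr\o n \cite{AG} gave the linear response of $H_0$ to a change in the expansion history. Lewis and Chamberlain \cite{LCh} derived inequalities on acoustic distances from the null energy condition. Supernovae combined with baryon acoustic oscillations (BAO) give a separate, geometrical argument against late solutions \cite{Tiw}.

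It is therefore known that the usual decay models lose lensing power. To our knowledge, it has not been determined whether a suitably designed history can avoid this loss, or how small the loss can be made. The question is natural for PBHs, because an extended mass function, mergers or a modified evaporation law can produce a great variety of histories. We solve this optimization problem. The solution uses neither supernovae nor BAO, and it covers every loss law at once.

The plan is the following. Sec.~2 specifies the model and states the result. In Sec.~3 we derive exact inequalities for the expansion history, and in Sec.~4 we bound the gravitational potential. Sec.~5 proves the lensing bound and its optimality. Sec.~6 applies it to the NANOGrav scenario and to the lensing data, and Sec.~7 gives our conclusions.

\section{Method}

We consider a flat universe containing pressureless matter, the radiation emitted by this matter, and a constant vacuum density $\Lambda$. A prime denotes a derivative with respect to conformal time $\eta$. We write $\cH=a'/a$ and $N=\ln a$, with $a(0)=0$ and $a(\eta_0)=1$ today. The units are such that $c=8\pi G/3=1$ and the initial comoving matter density is one.

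Then $\mu=a^3\rho_m$ is the surviving fraction of the matter, including PBHs, baryons and any stable dark matter. With $r=a^4\rho_r$, the Friedmann equation and energy conservation read
\begin{equation}
a'^2=\mu a+r+\Lambda a^4,\qquad r'=-a\mu',\qquad a''=\frac{\mu}{2}+2\Lambda a^3 .
\label{fried}
\end{equation}
A \emph{history} is a positive, nonincreasing, continuous and piecewise smooth function $\mu(\eta)$, with $\mu=1$ and $r=0$ near $\eta=0$. Sudden bursts are limits of histories and obey the same bounds. For PBHs, $\mu$ already contains the integral over the mass function.

We take the loss rate per unit mass to be independent of position, as in \cite{Bri,MH}. Inside the horizon the emitted radiation streams freely and does not cluster. The matter contrast then satisfies $(a\delta')'=\frac32\mu\delta$. For the growing mode we put $\delta\propto au$ with $u(0)=1$, and Eq.~(\ref{fried}) gives
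\begin{equation}
u''+3\cH u'+\left(\frac{r}{a^2}+3\Lambda a^2\right)u=0 .
\label{ueq}
\end{equation}
The equation for $\delta$ shows that $au$ is positive and increasing. By the Poisson equation, the gravitational potential is its initial value multiplied by $g=\mu u$.

In the Limber approximation the CMB convergence spectrum is \cite{LC}
\begin{equation}
C_L^{\kappa\kappa}=\int_0^{D}d\chi\left(1-\frac{\chi}{D}\right)^2P\!\left(\frac{L}{\chi}\right)g^2(\eta_0-\chi).
\label{limber}
\end{equation}
Here $D=\eta_0-\eta_*$ is the distance to last scattering, and $P(k)\ge0$ is $k^4$ times the spectrum of the initial potential. We assume nothing about the shape of $P$. Our observable is the integrated power
\begin{equation}
\cA=\int_0^\infty b(L)\,C_L^{\kappa\kappa}\,dL ,
\label{A}
\end{equation}
where $b\ge0$ is any nonincreasing weight for which $\cA$ is finite and nonzero. The main example is the total power at $L\le L_{\max}$, for any $L_{\max}$. The choice $b=1/L$ gives the variance of the deflection angle, up to a constant.

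Mass loss after recombination leaves $P$, $\eta_*$ and the sound horizon unchanged. The measured acoustic angle therefore fixes $D$, and we compare models with the same $\eta_0$. We write $y=\eta/\eta_0$.

Eqs.~(\ref{fried})--(\ref{limber}) define our model, and the proofs below make no further approximation. The model omits nonlinear clustering, corrections of order $\cH/k$ and any change in the ionization history. It also omits the relic photons and neutrinos, whose density is $3\%$ of that of matter at redshift $100$.

Next we introduce the comparison models. Consider $\Lambda$CDM with constant matter density $\hat\mu$ and vacuum density $\hat\Lambda$, and let $\hat x_0=\hat\Lambda/\hat\mu$. Its conformal age is $2J(\hat x_0)/\sqrt{\hat\mu}$, where
\begin{equation}
J(x)=\int_0^1\frac{d\zeta}{\sqrt{1+x\zeta^6}} .
\end{equation}
A bar denotes the reference model, which has no mass loss ($\mu\equiv1$). A hat denotes a $\Lambda$CDM model with the same $\eta_0$ and with $\hat x_0\ge\bar x_0>0$. Thus
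\begin{equation}
\hat\mu=\frac{J(\hat x_0)^2}{J(\bar x_0)^2},\qquad
\frac{\hat H_0}{\bar H_0}=\frac{J(\hat x_0)\sqrt{1+\hat x_0}}{J(\bar x_0)\sqrt{1+\bar x_0}} .
\label{family}
\end{equation}
The function $J$ decreases and $J\sqrt{1+x}$ increases. Hence Eq.~(\ref{family}) defines $\hat\mu\le1$ as a decreasing function of $\hat H_0$.

In these models the growing solution of Eq.~(\ref{ueq}) is $\hat u=U(\hat x)$, with $\hat x=\hat x_0\hat a^3$ and \cite{SW}
\begin{equation}
U(x)={}_2F_1\!\left(\tfrac13,1;\tfrac{11}{6};-x\right)
=\frac56\int_0^1\frac{(1-\zeta)^{-1/6}}{(1+x\zeta)^{1/3}}\,d\zeta .
\label{U}
\end{equation}
We denote by $\hat\cA$ and $\bar\cA$ the values of (\ref{A}) for $g=\hat u$ and $g=\bar u$. In particular, $\bar\cA$ is the standard prediction.

\medskip
\noindent\textbf{Main result.} \emph{Consider any history with conformal age $\eta_0$ and Hubble constant $H_0\ge\hat H_0\ge\bar H_0$. At every conformal time,}
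\begin{equation}
g\le\mu\,\hat u\le\mu\,\bar u .
\label{point}
\end{equation}
\emph{Suppose in addition that $\hat x_0\le3$, $\hat\mu\ge0.956$ and $\mu(\eta_0)\ge0.14$. Then, for every $P$ and $b$,}
\begin{equation}
\cA\le\hat\mu^{14/5}\hat\cA\le\hat\mu^{14/5}\bar\cA .
\label{main}
\end{equation}
\emph{The value $\hat\mu^{14/5}\hat\cA$ is the supremum of $\cA$ over such histories with $H_0=\hat H_0$.}
\medskip

The condition $\mu(\eta_0)\ge0.14$ is automatic if the baryons survive, since they form $15.6\%$ of the matter \cite{P18}. For the Planck reference model the other two conditions hold up to $\hat H_0=74.0\kms$. Histories with a still larger $H_0$ obey the bound at this endpoint. The reference model is otherwise arbitrary, so it may include new physics before recombination.

We shall twice use Chebyshev's integral inequality \cite{HLP}. Under any probability measure on an interval, two functions that are monotone in the same direction have nonnegative covariance. For opposite directions the covariance is nonpositive.

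\section{PBH mass loss and Hubble tension}

Let $E=\mu+r/a$ be the comoving energy of matter and radiation, and let $\xi=1-\mu/E$ be the share carried by radiation. From Eq.~(\ref{fried}),
\begin{equation}
\frac{d\ln E}{dN}=-\xi,\qquad a\xi=\frac{r}{E}\ \ \text{is nondecreasing},\qquad \mu\le E\le1 .
\label{E}
\end{equation}
Since $E\ge E_0\equiv E(\eta_0)$ and $\Lambda=H_0^2-E_0$, we have $a'^2\ge E_0(a-a^4)+H_0^2a^4$. If $E_0>\hat\mu$, this exceeds the hatted value $\hat\mu(a-a^4)+\hat H_0^2a^4$ for all $0<a<1$. The conformal age $\int da/a'$ would then be smaller than $\eta_0$. Consequently
\begin{equation}
E_0\le\hat\mu,\qquad \Lambda\ge\hat\Lambda,\qquad \Omega_{m,0}\le\frac{1}{1+\hat x_0}.
\label{today}
\end{equation}

We now extend this comparison to all times. Define
\begin{equation}
x=\frac{\Lambda a^3}{E},\qquad \alpha=\sqrt\Lambda\,a,\qquad \nu=\frac{\alpha}{x^{1/3}}=\Lambda^{1/6}E^{1/3} .
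\end{equation}
Then $\Omega_\Lambda=\alpha^2/\cH^2=x/(1+x)$, and $\nu$ is nonincreasing. The function $T(x)=2x^{1/6}J(x)$ is increasing, with $dT/d\ln x=x^{1/6}/(3\sqrt{1+x})$. Using $d\ln x/dN=3+\xi$, we find
\begin{equation}
\left(\frac1\alpha\right)'=-\sqrt{1+\frac1x},\qquad [T(x)]'=\left(1+\frac\xi3\right)\nu .
\label{flow}
\end{equation}
In the hatted model $\hat\nu$ is constant, so $T(\hat x)=\hat\nu\eta=y\,T(\hat x_0)$. We claim that at equal conformal times
\begin{equation}
x\ge\hat x,\qquad \alpha\ge\hat\alpha .
\label{compare}
\end{equation}

Both inequalities hold at $\eta_0$ by (\ref{today}). Let $[\eta_1,\eta_0]$ be the largest interval ending today on which $x\ge\hat x$. Integrating the first of Eqs.~(\ref{flow}) backwards shows that $\alpha\ge\hat\alpha$ on this interval. Suppose that $\eta_1>0$. Then $x(\eta_1)=\hat x(\eta_1)$, which implies $\nu(\eta_1)\ge\hat\nu$. As $\nu$ is nonincreasing, $\nu\ge\hat\nu$ at all earlier times. The second of Eqs.~(\ref{flow}) now gives $T(x)\ge\hat\nu\eta=T(\hat x)$ for $\eta\le\eta_1$. This contradicts the choice of $\eta_1$ and proves (\ref{compare}).

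The last ingredient measures how much mass must be lost. Put $d=a-\hat a$. From Eq.~(\ref{fried}), $\Lambda\ge\hat\Lambda$ and the convexity of $a^3$,
\begin{equation}
d''-6\hat\Lambda\hat a^2d\ge\frac{\mu-\hat\mu}{2},\qquad d(0)=d'(0)=d(\eta_0)=0 .
\label{d}
\end{equation}
Let $\psi$ solve $\psi''=6\hat\Lambda\hat a^2\psi$ with $\psi(\eta_0)=0$ and $\psi'(\eta_0)=-1$. It is positive and convex on $[0,\eta_0)$, so $\psi/(1-y)$ is nonincreasing in $y$. We multiply (\ref{d}) by $\psi$ and integrate by parts. All boundary terms vanish, and we obtain $\int\psi(\mu-\hat\mu)\,d\eta\le0$. Chebyshev's inequality for $\mu$ and $\psi/(1-y)$, with the measure $2(1-y)dy$, then yields
\begin{equation}
\mathcal M\equiv\int_0^1 2(1-y)\,\mu\,dy=1-\int_0^1(1-y)^2\,|d\mu|\le\hat\mu .
\label{sum}
\end{equation}
Thus a loss occurring at time $y$ counts with weight at most $(1-y)^2$ towards the required amount $1-\hat\mu$, however large that loss is.

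Table~\ref{t1} lists $\hat\mu$ for $\bar H_0=67.27\kms$ and $\bar\Omega_{m,0}=0.3166$ \cite{P18}. The entries follow from Eq.~(\ref{family}) and the alternating series, valid for $x>1$,
\begin{equation}
J(x)=x^{-1/6}\left[\frac{\Gamma(1/6)\Gamma(1/3)}{6\sqrt\pi}-\sum_{j\ge0}\binom{-1/2}{j}\frac{x^{-j-1/3}}{6j+2}\right].
\end{equation}

\begin{table}[H]
\centering
\begin{tabular}{cccccc}
\hline
$\hat x_0$ & $J(\hat x_0)$ & $\hat H_0$ & $1/(1+\hat x_0)$ & $\hat\mu$ & $\hat\mu^{14/5}$\\ \hline\hline
2.1586 & 0.90970 & 67.27 & 0.317 & 1 & 1\\
2.22 & 0.90807 & 67.80 & 0.311 & 0.9964 & 0.990\\
2.3 & 0.90599 & 68.48 & 0.303 & 0.9918 & 0.978\\
2.5 & 0.90097 & 70.13 & 0.286 & 0.9809 & 0.948\\
2.7 & 0.89621 & 71.73 & 0.270 & 0.9705 & 0.920\\
2.8963 & 0.89175 & 73.24 & 0.257 & 0.9609 & 0.895\\
3 & 0.88948 & 74.02 & 0.250 & 0.9560 & 0.882\\ \hline
\end{tabular}
\caption{The comparison models, with $\hat H_0$ in $\mathrm{km\,s^{-1}\,Mpc^{-1}}$. The last column, rounded upwards, bounds $\cA/\bar\cA$ for every history with $H_0\ge\hat H_0$.}
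\label{t1}
\end{table}

\section{Evaporation and the gravitational potential}

In this section we compare $u$ with $\hat u$. Set $v=u/\hat u>0$ and $\sigma=-\hat u'/(\hat\cH\hat u)$. By Eq.~(\ref{U}), $\sigma=-3\,d\ln U/d\ln\hat x$ is a weighted mean of $\hat x\zeta/(1+\hat x\zeta)$ over $0\le\zeta\le1$. Hence $0\le\sigma\le\hat\Omega_\Lambda$. Substituting $u=\hat uv$ in Eq.~(\ref{ueq}) gives
\begin{equation}
(a^3\hat u^2v')'=-a^3\hat u^2\left(\frac r{a^2}+3S\right)v,\qquad
S=\alpha^2-\hat\alpha^2-\sigma\hat\cH(\cH-\hat\cH).
\label{veq}
\end{equation}
The source $S$ is nonnegative. For $\cH\le\hat\cH$ this follows from $\alpha\ge\hat\alpha$. For $\cH>\hat\cH$, the inequality $x\ge\hat x$ gives $\alpha^2\ge\hat\Omega_\Lambda\cH^2$, and so
\begin{equation}
S\ge(\cH-\hat\cH)\left[\hat\Omega_\Lambda(\cH+\hat\cH)-\sigma\hat\cH\right]\ge0 .
\end{equation}
Since $a^3\hat u^2v'$ vanishes at $\eta=0$, the function $v$ is nonincreasing, with $v(0)=1$. Moreover $\hat x\ge\bar x$, because $T(\hat x)=yT(\hat x_0)\ge yT(\bar x_0)=T(\bar x)$. It follows that $\hat u\le\bar u$ and $\hat\cA\le\bar\cA$. This proves (\ref{point}), and by Eq.~(\ref{limber}) no multipole of $C_L^{\kappa\kappa}$ exceeds its reference value.

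The optimal bound also requires the slowing of growth by the emitted radiation, which is a form of the M\'esz\'aros effect \cite{Mes}. Let $\tau=-d\ln v/dN\ge0$. The deceleration parameter is
\begin{equation}
q=\left(\frac1\cH\right)'=\frac{1+\Omega_r-3\Omega_\Lambda}{2},\qquad \Omega_r=\xi(1-\Omega_\Lambda),
\label{q}
\end{equation}
and Eq.~(\ref{veq}) becomes
\begin{equation}
\frac{d\tau}{dN}+(3-q)\tau=\Omega_r+\tau^2+2\sigma\frac{\hat\cH}{\cH}\tau+\frac{3S}{\cH^2}.
\end{equation}
Dropping nonnegative terms, we get
\begin{equation}
\frac{d\tau}{dN}+\frac{5+3\Omega_\Lambda}{2}\,\tau\ge\xi(1-\Omega_\Lambda).
\label{tau}
\end{equation}

It will be enough to count the radiation emitted before $y=1/5$. Let $\mu_c$ and $r_c$ equal $\mu$ and $r$ up to that time and stay constant afterwards. Put $E_c=\mu_c+r_c/a$ and $\xi_c=1-\mu_c/E_c$, with the true scale factor $a$. These functions satisfy (\ref{E}). Also $\xi_c\le\xi$, because $r_c\le r$ and $\mu_c\ge\mu$.

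Let $\tau_c$ be the solution of (\ref{tau}), taken as an equality with $\xi_c$ in place of $\xi$, that vanishes before the loss begins. Then $0\le\tau_c\le\tau$. For $\tilde N\le N$ we have
\begin{equation}
\xi_c(\tilde N)\le\xi_c(N)\,e^{N-\tilde N},\qquad \Omega_\Lambda(\tilde N)\le x(\tilde N)\le x(N)\,e^{-3(N-\tilde N)} .
\end{equation}
Therefore
\begin{equation}
\tau_c\le\int_{-\infty}^N e^{-5(N-\tilde N)/2}\xi_c\,d\tilde N\le\frac23\xi_c,\qquad
\int_{-\infty}^N\Omega_\Lambda\xi_c\,d\tilde N\le\frac{x\xi_c}{2}.
\end{equation}
Integrating the equation for $\tau_c$ now gives
\begin{align}
-\frac52\ln v\ge\frac52\int_{-\infty}^N\tau_c\,d\tilde N
&=-\ln E_c-\tau_c-\int_{-\infty}^N\Omega_\Lambda\left(\xi_c+\frac32\tau_c\right)d\tilde N\nonumber\\
&\ge-\ln E_c-\left(\frac23+x\right)\xi_c .
\end{align}
Finally $\xi_c\le-\ln(1-\xi_c)=\ln(E_c/\mu_c)$. Whenever $x\le5/6$, we conclude that
\begin{equation}
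\mu_cv\le\mu_c^{2/5}E_c\le\left(\frac{2\mu_c+5E_c}{7}\right)^{7/5},
\label{growth}
\end{equation}
where the last step is the inequality of arithmetic and geometric means. As the radiation redshifts, $E_c$ approaches $\mu_c$ and the right side approaches $\mu_c^{7/5}$. One power comes from the missing mass and the remaining $2/5$ from the lost growth.

\section{Lensing power and Hubble constant}

We now prove (\ref{main}). The difficulty is that a late burst can remove a large mass while leaving most of the line of sight unaffected. We must show that such a burst still costs more lensing than an early loss that gives the same $H_0$.

Inserting Eq.~(\ref{limber}) in Eq.~(\ref{A}) and putting $L=k\chi$, we obtain
\begin{equation}
\cA=\int_0^Dd\chi\,\chi\left(1-\frac\chi D\right)^2g^2\int_0^\infty b(k\chi)P(k)\,dk
=\int_0^1y^2(1-y)\,p(y)\,g^2\,dy .
\end{equation}
The function $p$ vanishes for $y\le y_*=\eta_*/\eta_0$. For $y>y_*$ it is proportional to $(1-y_*/y)^2$ times the integral over $k$. Both factors are nondecreasing in $y$, whatever the spectrum. Since $g=\mu v\hat u$ and $\mu v$ is nonincreasing, Chebyshev's inequality gives
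\begin{equation}
\frac{\cA}{\hat\cA}\le\langle\mu^2v^2\rangle,\qquad
\langle f\rangle\equiv\frac1Z\int_0^112y^2(1-y)\,\hat u^2f\,dy ,
\label{avg}
\end{equation}
where $Z$ is fixed by $\langle1\rangle=1$. It suffices to prove $\langle\mu^2v^2\rangle\le\hat\mu^{14/5}$.

\medskip
\noindent\textbf{The weight.} Let $V(y)$ and $W(y)=1-V(y)$ be the weights of $[0,y]$ and $[y,1]$ in the average (\ref{avg}).

From $T(\hat x)=yT(\hat x_0)$ and $J(\hat x)\ge J(\hat x_0)$ we have $\hat x\le\hat x_0y^6\le3y^6$. The probability measure $\frac56(1-\zeta)^{-1/6}d\zeta$ in Eq.~(\ref{U}) has mean $6/11$. Jensen's inequality then gives the first step of
\begin{equation}
1\ge\hat u^2\ge\left(1+\tfrac{18}{11}y^6\right)^{-2/3}\ge1-\tfrac12y^3 .
\label{ulow}
\end{equation}
For the last step, put $\lambda=y^3$ and consider $(1+\frac{18}{11}\lambda^2)^2(1-\frac\lambda2)^3$. It equals one at $\lambda=0$, and its derivative has the sign of $-126\lambda^2+144\lambda-33$. Its only other local maximum on $[0,1]$ lies between $0.82$ and $0.83$, where its value is below $0.93$.

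Eq.~(\ref{ulow}) implies $Z\ge6/7$, and therefore
\begin{equation}
V(y)\le\frac76(4y^3-3y^4),\qquad
\frac{W(y)}{(1-y)^2}\ge\frac76(1+2y+3y^2)-\frac{1}{6(1-y)^2}.
\label{V}
\end{equation}
The derivative of the last expression is concave and is positive at $y=1/5$ and $y=3/5$. The expression thus increases between these points, and at $y=1/5$ it exceeds $1.512$.

For later times we use (\ref{ulow}) to bound $ZW$ from below and $ZV$ from above. With $\zeta=1-y$,
\begin{equation}
ZW\ge\zeta^2Q(\zeta),\qquad ZV\le4y^3-3y^4,
\end{equation}
where $Q=3+2\zeta-12\zeta^2+12\zeta^3-5\zeta^4+\frac67\zeta^5$. The two right sides add up to $R(y)=\frac67+y^6-\frac67y^7$, so $W\ge\zeta^2Q/R$. The function $R$ is increasing. The polynomial $Q$ is concave on $[0,2/5]$, since $d^2Q/d\zeta^2$ increases there and is still negative at $2/5$. Endpoint values therefore give the bounds of Table~\ref{t2}.

\begin{table}[H]
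\centering
\begin{tabular}{cccc}
\hline
Range of $y$ & $Q\ge$ & $R\le$ & $W/(1-y)^2\ge$\\ \hline\hline
$[3/5,\,2/3]$ & 2.528 & 0.895 & 2.82\\
$[2/3,\,7/10]$ & 2.719 & 0.905 & 3.00\\
$[7/10,\,1]$ & 2.805 & 1 & 2.80\\ \hline
\end{tabular}
\caption{Lower bounds on the lensing weight that remains after the time $y$.}
\label{t2}
\end{table}

Using also $R(3/5)<0.880$, we have shown that
\begin{equation}
W\left(\tfrac35\right)\ge0.459,\qquad
\frac{14}{5}(1-y)^2\le
\begin{cases}
1.86\,W(y), & 1/5\le y\le3/5,\\
W(y), & 3/5\le y\le1 .
\end{cases}
\label{W}
\end{equation}

\medskip
\noindent\textbf{Large losses.} From now on the arguments of functions are values of $y$. If $\mu(3/5)\le0.86$, then $v\le1$ gives
\begin{equation}
\langle\mu^2v^2\rangle\le1-0.459\,(1-0.86^2)<0.881<0.956^{14/5}\le\hat\mu^{14/5},
\end{equation}
as required. We may therefore assume $\mu(3/5)>0.86$.

For $y\le3/5$ we then have $\xi\le1-\mu<0.14$. Eq.~(\ref{q}) gives $q<0.57$, and hence $\eta\cH\ge7/4$. The first of Eqs.~(\ref{flow}) gives $1/\alpha\ge\eta_0-\eta$. For $y\le1/2$ it follows that $\sqrt{\Omega_\Lambda}=\alpha/\cH\le4/7$, that is, $x\le16/33$. So (\ref{growth}) applies up to $y=1/2$.

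Put $n=\mu(1/5)$ and $\tilde\mu=\mu/\mu_c$. Define $Y=(2\mu_c+5E_c)/7$ for $y\le1/2$, and $Y=Y(1/2)$ afterwards. Then $n\le Y\le1$. Because $\mu_cv$ is nonincreasing, $\mu_cv\le Y^{7/5}$ holds at all times. Thus
\begin{equation}
\mu^2v^2\le\tilde\mu^2Y^{14/5}\le n^{14/5}+\frac{14}{5}(Y-n)-n^{14/5}(1-\tilde\mu^2).
\label{split}
\end{equation}
The second term on the right comes from the loss before $y=1/5$, and the third from the loss after it.

\medskip
\noindent\textbf{Early losses.} Using $r_c=\int a\,|d\mu_c|$, we can write
\begin{equation}
Y(y)-n=\int_0^{1/5}\gamma(y,y_1)\,|d\mu(y_1)| .
\end{equation}
Here $\gamma=1$ for $y<y_1$. For $y\ge y_1$, the bound $\eta\cH\ge7/4$ gives
\begin{equation}
\gamma=\frac57\,\frac{a(y_1)}{a(\min(y,\frac12))}\le\frac57\left(\frac{y_1}{\min(y,\frac12)}\right)^{7/4}.
\end{equation}
We average over $y$, integrate by parts and use (\ref{V}). For $y_1\le1/5$ this gives
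\begin{align}
\langle\gamma\rangle&\le\frac27V(y_1)+\frac57y_1^{7/4}\left[2^{7/4}+\frac74\int_0^{1/2}\frac{V(y)}{y^{11/4}}\,dy\right]\nonumber\\
&\le\frac43y_1^3+\frac57\,(3.364+2.175)\,y_1^{7/4}\le1.24\,y_1 .
\end{align}
On the other hand, $n^{9/5}(2-y_1)\ge1.8\times0.86^{9/5}>1.37$. We conclude that
\begin{equation}
\langle Y-n\rangle\le n^{9/5}\int_0^{1/5}y(2-y)\,|d\mu| .
\label{early}
\end{equation}

\medskip
\noindent\textbf{Late losses.} Let $\tilde\mu_1=\tilde\mu(3/5)>0.86$. For $y\le3/5$ we have $1-\tilde\mu^2\ge1.86(1-\tilde\mu)$. For $y>3/5$ we use $\tilde\mu\ge\mu\ge0.14$, so that $\tilde\mu_1+\tilde\mu\ge1$ and
\begin{equation}
1-\tilde\mu^2=(1-\tilde\mu_1^2)+(\tilde\mu_1+\tilde\mu)(\tilde\mu_1-\tilde\mu)\ge1.86(1-\tilde\mu_1)+(\tilde\mu_1-\tilde\mu).
\end{equation}
Averaging and applying (\ref{W}), we find
\begin{equation}
\langle1-\tilde\mu^2\rangle\ge1.86\int_{1/5}^{3/5}W\,|d\tilde\mu|+\int_{3/5}^1W\,|d\tilde\mu|
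\ge\frac{14}{5n}\int_{1/5}^1(1-y)^2\,|d\mu| .
\label{late}
\end{equation}

By the definition of $\mathcal M$ in (\ref{sum}),
\begin{equation}
\mathcal M-n=\int_0^{1/5}y(2-y)\,|d\mu|-\int_{1/5}^1(1-y)^2\,|d\mu| .
\end{equation}
Inserting (\ref{early}) and (\ref{late}) in the average of (\ref{split}), we arrive at
\begin{equation}
\langle\mu^2v^2\rangle\le n^{14/5}+\frac{14}{5}n^{9/5}(\mathcal M-n)\le\mathcal M^{14/5}\le\hat\mu^{14/5}.
\end{equation}
The second inequality is convexity and the third is (\ref{sum}). This proves (\ref{main}).

\medskip
\noindent\textbf{Optimality.} The case $\hat\mu=1$ is trivial, so let $\hat\mu<1$. We construct a slow and early loss. Let $\ln\mu$ decrease linearly in $N$ from $0$ to $\ln\mu_f$ over the range $\epsilon e^{-\ell}\le a\le\epsilon$, and let it be constant elsewhere. Choose $\Lambda=\hat H_0^2-E_0$, so that $H_0=\hat H_0$.

As $\epsilon\to0$ at fixed $\ell$, the conformal age tends to
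\begin{equation}
\int_0^1\frac{da}{\sqrt{\mu_f(a-a^4)+\hat H_0^2a^4}} .
\end{equation}
This is strictly decreasing in $\mu_f$ and equals $\eta_0$ at $\mu_f=\hat\mu$. By continuity we can choose $\mu_f(\epsilon)\to\hat\mu$ so that the age is exactly $\eta_0$. Then $a(\eta)\to\hat a(\eta)$.

To follow the growth, put $s=-d\ln u/dN$, which lies in $[0,1)$. Eq.~(\ref{ueq}) reads
\begin{equation}
\frac{ds}{dN}+\frac52s=\Omega_r+3\Omega_\Lambda+s^2+\frac s2(\Omega_r-3\Omega_\Lambda).
\label{s}
\end{equation}
The identity $d\xi/dN=(1-\xi)(-d\ln\mu/dN-\xi)$ gives $\xi\le\beta\equiv|\ln\mu_f|/\ell$. We take $\ell$ large and treat two ranges of $a$.

For $a\le\sqrt\epsilon$ we have $\Omega_\Lambda=O(a^3)$. For small $\epsilon$, Eq.~(\ref{s}) gives $ds/dN<0$ at $s=\beta$, so $s\le\beta$. Moreover $\int\Omega_r\,dN\to-\ln\hat\mu$ over this range, by (\ref{E}). Integration of Eq.~(\ref{s}) therefore gives
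\begin{equation}
\ln u\big|_{a=\sqrt\epsilon}=\frac25\ln\hat\mu+O(1/\ell)+o(1),
\end{equation}
where $o(1)$ refers to $\epsilon\to0$.

For $a\ge\sqrt\epsilon$ we have $\xi=O(\epsilon/a)$. Subtract the hatted version of Eq.~(\ref{s}) at equal $a$. The difference $s-\hat s$ starts at $O(1/\ell)$ and is damped at the rate $3-q-s-\hat s\ge\frac12-o(1)$. Its source is $O(\Omega_r+|\Omega_\Lambda-\hat\Omega_\Lambda|)$, whose integral over $N$ tends to zero. Hence $\int|s-\hat s|\,dN=O(1/\ell)+o(1)$.

Letting $\epsilon\to0$ and then $\ell\to\infty$, we obtain $\mu v\to\hat\mu^{7/5}$ at every $y>0$. Since $\mu v\le1$, dominated convergence gives $\cA\to\hat\mu^{14/5}\hat\cA$. This completes the proof of the main result. The same sequence has $\mathcal M\to\hat\mu$ and $\mu(\eta_0)\to\hat\mu$, so the right sides of (\ref{today}) and (\ref{sum}) are optimal as well.

The extremal sequence moves the loss towards $y=0$, whereas recombination occurs at $y_*\approx0.02$. If the loss is required to start after $y_*$, the bound remains valid, but we claim its optimality only in the limit $y_*\to0$.

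\section{NANOGrav masses and lensing observations}

We first consider the law of Ref.~\cite{B23}, which is $M=M_i\exp(-0.018\,t/t_0)$ in cosmic time $t$. Even if all the matter follows it, $1-\mu\le0.018\,t/t_0$. By Eq.~(\ref{fried}) the function $a(\eta)$ is convex, so $a/\eta$ and $t/\eta^2$ are increasing and $t/t_0\le y^2$. Therefore
\begin{equation}
\mathcal M\ge1-0.018\int_0^12(1-y)y^2dy=0.997 .
\end{equation}
Eq.~(\ref{sum}) and Table~\ref{t1} give $H_0<67.8\kms$. Once it is inserted in the Friedmann equation, this law supplies less than a tenth of the shift to $73.24\kms$. Any law that reaches this value must convert at least $3.9\%$ of all the matter.

Standard Hawking emission in the NANOGrav band is far weaker. A mode of frequency $5.5$~nHz enters the horizon when the horizon mass is of order one solar mass, while the PBHs that expire today have $M_*\approx5\times10^{14}$~g \cite{Carr}. The fraction of its mass radiated by a heavier hole is of order $(M_*/M)^3$ or less, which is below $10^{-45}$ for $M\ge10^{30}$~g. A relevant loss needs much lighter PBHs, mergers or a new emission law.

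Eq.~(\ref{main}) covers all of these alternatives, provided the loss rate per unit mass is uniform on large scales. From Table~\ref{t1},
\begin{equation}
H_0\ge73.24\kms\quad\Longrightarrow\quad\frac{\cA}{\bar\cA}\le0.895,\qquad\Omega_{m,0}\le0.257 .
\end{equation}
Conversely, $\cA/\bar\cA\ge0.95$ implies $H_0<70.2\kms$, and $\cA/\bar\cA\ge0.98$ implies $H_0<68.5\kms$. These statements hold for every $L_{\max}$, so the test can be confined to scales where linear theory applies.

Relative to the $\Lambda$CDM prediction, the Planck reconstruction has amplitude $1.011\pm0.028$ over $8\le L\le400$ \cite{P18L}. The joint ACT, SPT and Planck reconstruction has amplitude $1.025\pm0.017$ \cite{Qu}. The ceiling $0.895$ lies below these values by about four and seven times the quoted errors. This comparison is indicative and is not a likelihood analysis. The published amplitudes use their own multipole weights and best-fit models, and the uncertainties of $\bar H_0$ and $\bar\cA$ would have to be propagated. A direct test can be made by summing the measured band powers with a nonincreasing weight.

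\section{Conclusions}

We have studied the proposal that PBH mass loss causes the Hubble tension, without choosing a mass function or an evaporation law. At fixed acoustic angle, a larger Hubble constant requires the weighted mass loss (\ref{sum}) and lowers the gravitational potential at every conformal time. The integrated lensing power is then at most $\hat\mu^{14/5}\hat\cA$, for every initial spectrum, and a slow early loss approaches this value. The lensing deficit found numerically for particular decay laws is thus unavoidable, and its smallest possible size is now known. For $H_0=73.24\kms$ it is at least $10.5\%$.

These statements are exact for the equations of Sec.~2. We have not bounded the corrections from relic radiation and horizon-scale modes, which matter most when the loss occurs close to recombination. Evolving dark energy, density-dependent loss rates and changes to recombination by Hawking radiation \cite{BM} lie outside the model. A PBH explanation of the tension that preserves the observed lensing would have to rely on effects of this kind, or on physics before last scattering.

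\end{document}
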